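\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\begin{document}
\title{Mapping Planar Graphs to the 9-cycle: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cranston, Li, Wang, and Wei proved that a planar graph maps to $C_9$ whenever its
odd-girth is at least $23$. We give a short, self-contained proof. It applies to every
odd cycle $C_{2k+1}$ and recovers Naserasr's recent bound $4k+3$, which is $19$ for $C_9$.
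We color the graph directly, by minimizing a weighted sum of squares. The weights come
from an averaging argument and the pigeonhole principle, and the edges that they fail to
control are colored by induction. No flows, duality, spanning tree packings, or discharging
are needed. The method also applies to circular colorings of signed planar graphs.
\end{abstract}

\textbf{Keywords.} homomorphism, odd-girth, circular coloring, reweighting.

\section{Introduction}

\subsection{Planar graphs and odd cycles}

We say that a graph $G$ \emph{maps} to a graph $H$ if some function $V(G)\to V(H)$ sends
edges to edges; such a function is a \emph{homomorphism}. The least length of an odd cycle
in $G$ is its \emph{odd-girth}, taken to be infinite when $G$ is bipartite. Mapping to
$C_3$ is the same as being $3$-colorable, so Gr\"otzsch's theorem is the first case of the
following conjecture, which grew out of Jaeger's work on circular flows~\cite{J88}.

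\begin{conjecture}[Jaeger--Zhang]\label{conj:JZ}
Let $k\ge1$. If $G$ is planar with odd-girth at least $4k+1$, then $G$ maps to $C_{2k+1}$.
\end{conjecture}

The conclusion was obtained under successively weaker hypotheses by Ne\v{s}et\v{r}il and
Zhu~\cite{NZ96}, Klostermeyer and Zhang~\cite{KZ00}, Zhu~\cite{Z01}, and Borodin, Kim,
Kostochka, and West~\cite{BKKW04}. In 2013, Lov\'asz, Thomassen, Wu, and
Zhang~\cite{LTWZ13} reached odd-girth $6k+1$. Their bound was then lowered to $11$ for
$C_5$~\cite{DP17,CL20} and to $17$ for $C_7$~\cite{CL20,PS22}. In 2024, Cranston, Li, Wang,
and Wei lowered it for $C_9$, using a structure theorem proved by reducible configurations
and discharging.

\begin{theorem}[\cite{CLWW24}]\label{thm:C9}
If $G$ is planar with odd-girth at least $23$, then $G$ maps to $C_9$.
\end{theorem}

In 2026, Jafari~\cite{Jaf26} showed that all $(4k+2)$-edge-connected graphs have circular
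flow number less than $2+\frac1k$. Naserasr~\cite{Nas26} gave another proof, extended the
result to graphs in which only the odd cuts are large, and deduced the next theorem.
Its case $k=4$ contains Theorem~\ref{thm:C9}.

\begin{theorem}[\cite{Nas26}]\label{thm:odd}
Let $k\ge1$. If $G$ is planar with odd-girth at least $4k+3$, then $G$ maps to $C_{2k+1}$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:odd}, and hence of
Theorem~\ref{thm:C9}. We do not improve the bound $4k+3$. Beyond basic facts about plane
graphs, we use only that a Euclidean space has an orthonormal basis and that a continuous
function on a cube has a minimum.

\subsection{Colorings with targets}

We use real numbers, read modulo $1$, as colors. Let $\|x\|$ be the distance from $x\in\R$
to the nearest integer. Every graph is given an arbitrary orientation, which its subgraphs
inherit. For $\theta\colon V(G)\to\R$ and an edge $e$ directed from $u$ to $v$, let
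$\nabla\theta(e):=\theta(v)-\theta(u)$.

\begin{definition}\label{def:coloring}
A \emph{target} is a function $s\colon E(G)\to\R$. Given $\delta>0$, an
\emph{$(s,\delta)$-coloring} of $G$ is a function $\theta\colon V(G)\to\R$ such that
$\|\nabla\theta(e)-s(e)\|<\delta$ for all $e\in E(G)$.
\end{definition}

For the constant target $\frac12$, this asks that adjacent vertices be nearly antipodal on
the circle $\R/\Z$, and the orientation plays no role. For example, a
$(\frac12,\frac1{18})$-coloring can be rounded to a homomorphism to $C_9$. Our main theorem
says that a sparse graph is never a minimal obstruction. Here $v(G)$ and $e(G)$ count the
vertices and edges of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with a target $s$, and let $\delta>0$ satisfy
\[
(1-2\delta)\,e(G)<v(G)-1.
\]
If $G-e$ has an $(s,\delta)$-coloring for every edge $e$, then so does $G$.
\end{theorem}

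Equality cannot be allowed, as is shown by a directed $n$-cycle whose targets sum to
$\frac12$, with $\delta=\frac1{2n}$.

The closest earlier arguments are those in~\cite{Jaf26} and~\cite{Nas26}. Both build on a
method of Alon, Buci\'c, and Davies~\cite{ABD26}. Jafari combines their lemma with
Edmonds's matroid partition theorem to get an approximation lemma, for which he also has a
direct proof. That lemma yields an $(s,\delta)$-coloring when \emph{all} connected subgraphs
with an edge satisfy the inequality above. He applies it to flows through the
Nash-Williams--Tutte theorem. Naserasr starts from a fractional packing of spanning trees.
He approximates its edge probabilities by those of a weighted random spanning tree,
expresses electrical currents in terms of spanning forests, and then takes an edge
assignment of least energy. Splitting off, edge doubling, and planar duality complete his
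proof.

From this work we keep one idea, that of minimizing a weighted quadratic energy;
Lemma~\ref{lem:minimizer} is the coloring counterpart of the minimization
in~\cite[Section~3]{Nas26}. The spanning trees there serve to find weights that control
every edge at once. Our observation is that such weights are not needed. It is enough to
control some nonempty set $F$ of edges that are much lighter than the rest. Indeed, $G-F$
is colorable by hypothesis, and the heavy edges hold its coloring almost fixed. To find $F$,
we note that for any weights \emph{one} edge is controlled, by averaging. We lighten that
edge, repeat forever, and let $F$ consist of the edges lightened infinitely often. The
averaging step is a form of Foster's theorem on effective resistances~\cite{F49}. Repeated
lightening is similar to the ``whack-a-mole'' algorithm of Cohen, Lee, Musco, Musco, Peng,
and Sidford~\cite{CLM15} for reweighting the rows of a matrix.

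Theorem~\ref{thm:main} has two further quick consequences. The first is a special case of a
theorem of Naserasr. With $g=16$, it contains the other application in~\cite{CLWW24}, namely
that signed planar graphs of girth at least $23$ are circular
$(\frac{16}7-\varepsilon)$-colorable.

\begin{theorem}[\cite{Nas26}]\label{thm:signed}
A signed planar graph of girth at least $g\ge3$ has a circular $r$-coloring for some
$r<\frac{2g}{g-2}$.
\end{theorem}

The second concerns \emph{$C_{2k+1}$-critical} graphs, which do not map to $C_{2k+1}$
although all their proper subgraphs do. For $k=3$ and $v(G)>31$, it improves the bound
$e(G)\ge\frac{17v(G)-2}{15}$ of Postle and Smith-Roberge~\cite{PS22}.

\begin{corollary}\label{cor:critical}
If $G$ is $C_{2k+1}$-critical, then $e(G)>\frac{2k+1}{2k}(v(G)-1)$.
\end{corollary}

Section~\ref{sec:prelim} recalls two known tools, with proofs. In Section~\ref{sec:apps} we
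deduce the results above from Theorem~\ref{thm:main}, which we then prove in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple; when identifying vertices creates parallel edges, we keep one
copy. If all faces of a connected plane graph $G$ have length at least $g$, then there are
at most $2e(G)/g$ faces, so Euler's formula gives
\begin{equation}\label{eq:euler}
\Bigl(1-\frac2g\Bigr)e(G)\le v(G)-2.
\end{equation}

\subsection{Rounding}

The following description of homomorphisms to odd cycles is standard in circular coloring.

\begin{proposition}\label{prop:round}
A graph $G$ maps to $C_{2k+1}$ if and only if some $\theta\colon V(G)\to\R$ satisfies
$\|\nabla\theta(e)-\frac12\|\le\frac1{4k+2}$ for all $e\in E(G)$.
\end{proposition}

\begin{proof}
Let $q:=2k+1$. Since $\gcd(k,q)=1$, we may view $C_q$ as the graph on $\Z_q$ in which
adjacent vertices differ by $k$ or by $-k\equiv k+1$. Given a homomorphism $\psi$, take
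$\theta:=\psi/q$. Conversely, given $\theta$, let $\psi(v):=\lfloor q\theta(v)\rfloor$.
For each edge $e$ we have $q\nabla\theta(e)\in[k,k+1]+q\Z$, and the integer $\nabla\psi(e)$
differs from $q\nabla\theta(e)$ by less than $1$. Hence $\nabla\psi(e)$ is $k$ or $k+1$
modulo $q$.
\end{proof}

\subsection{Folding}

We need the Folding Lemma of Klostermeyer and Zhang only for faces of even length. For
completeness we include the usual crossing argument.

\begin{lemma}[\cite{KZ00}]\label{lem:fold}
Let $g\ge5$ be odd, and let $G$ be a plane graph of odd-girth at least $g$. Suppose that a
face is bounded by a cycle $v_0v_1\cdots v_{\ell-1}v_0$ with $\ell$ even. Then for some
$i\in\Z_\ell$, identifying $v_{i-1}$ and $v_{i+1}$ gives a planar graph of odd-girth at
least $g$.
\end{lemma}

\begin{proof}
Each identification can be made inside the face, and creates no loop since $G$ has no
triangle. Suppose that each creates an odd cycle shorter than $g$. Then for every $i$, some
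path $P_i$ in $G$ from $v_{i-1}$ to $v_{i+1}$ has odd length at most $g-2$. Odd closed walks
in $G$ have length at least $g$, so $P_i$ has length exactly $g-2$.

We show by induction that for $2\le j\le\ell-1$ there is a walk $W_j$ of length $g-j$ from
$v_0$ to $v_j$. Let $W_2:=P_1$, and suppose we have $W_j$ with $j\le\ell-2$. The ends of
$W_j$ and $P_j$ alternate around the face, so these walks share a vertex. It cuts $W_j$ into
pieces of lengths $a,a'$ and $P_j$ into pieces of lengths $b,b'$, in order. Joining a piece
of $W_j$, a piece of $P_j$, and a subpath of $v_0\cdots v_{j+1}$ gives closed walks of
lengths
\[
a+b+(j-1),\qquad a'+b'+1,\qquad a'+b+1,\qquad a+b'+(j+1).
\]
The first two sum to $2g-2$, so both are even. As $b+b'$ is odd, the third is odd. The last
two sum to $2g$, so both are odd and thus both equal $g$. Hence $a+b'=g-(j+1)$, and these
two pieces form $W_{j+1}$.

Now $W_{\ell-1}$ and the edge $v_{\ell-1}v_0$ form a closed walk of odd length
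$g-\ell+2<g$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:C9}, \ref{thm:odd}, and~\ref{thm:signed}}
\label{sec:apps}

Throughout this section we take Theorem~\ref{thm:main} for granted. As in~\cite{PS22},
folding turns a density bound for minimal obstructions into an odd-girth bound.

\begin{proof}[Proof of Theorems~\ref{thm:C9} and~\ref{thm:odd}]
Let $g:=4k+3$. By Proposition~\ref{prop:round}, it suffices to show that every plane graph
of odd-girth at least $g$ has a $(\frac12,\frac1g)$-coloring. Let $G$ be a counterexample
with $v(G)+e(G)$ least. Clearly $v(G)\ge3$. Adding a constant to a coloring gives another
coloring, so colorings of two subgraphs with at most one common vertex can be combined.
Thus $G$ is $2$-connected, and its faces are bounded by cycles.

If some face has even length, then Lemma~\ref{lem:fold} gives a smaller planar graph of
odd-girth at least $g$. This graph has a coloring, which we pull back to $G$, a
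contradiction. So all faces have odd length, hence length at least $g$, and
\eqref{eq:euler} holds. By minimality, $G-e$ has a coloring for every edge $e$. Now
Theorem~\ref{thm:main}, with $\delta=\frac1g$, gives a coloring of $G$, again a
contradiction. This proves Theorem~\ref{thm:odd}, and Theorem~\ref{thm:C9} follows by
taking $k=4$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:C9}. In a \emph{signed graph},
each edge is positive or negative. A \emph{circular $r$-coloring}~\cite{NWZ21} places the
vertices on a circle of circumference $r$. The ends of a positive edge must be at distance
at least $1$, and each end of a negative edge must be at distance at least $1$ from the
antipode of the other.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $s$ be $\frac12$ on positive edges and $0$ on negative edges. A minimal subgraph with
no $(s,\frac1g)$-coloring would be connected, and would either be a tree with at least one
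edge or satisfy~\eqref{eq:euler}. Both cases contradict Theorem~\ref{thm:main}. So the
graph has an $(s,\frac1g)$-coloring. On the circle $\R/\Z$, each of the finitely many
distances in the definition above then exceeds $\frac12-\frac1g$. Scale the circle so that
the least of them is $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Note that $G$ is connected. Let $\delta_0:=\frac1{4k+2}$, and suppose that the bound fails,
that is, $(1-2\delta_0)e(G)\le v(G)-1$. For every $\delta>\delta_0$,
Proposition~\ref{prop:round} and Theorem~\ref{thm:main} give a $(\frac12,\delta)$-coloring
of $G$, which we may take in $[0,1]^{V(G)}$. A limit point of these as $\delta\to\delta_0$
satisfies the condition in Proposition~\ref{prop:round}. So $G$ maps to $C_{2k+1}$, a
contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to prove Theorem~\ref{thm:main}. Fix a connected graph $G=(V,E)$ with at least
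one edge, and let $\beta:=(v(G)-1)/e(G)$. In this notation the statement reads as follows.

\medskip\noindent
\textbf{Theorem~\ref{thm:main}.} \textit{Let $s$ be a target and let $\delta>0$ satisfy
$1-2\delta<\beta$. If $G-e$ has an $(s,\delta)$-coloring for every edge $e$, then so
does~$G$.}

\subsection{Loose edges}

A \emph{weighting} is a function $c\colon E\to(0,\infty)$. For $h\colon V\to\R$, let
\[
Q_c(h):=\sum_{f\in E}c(f)\,\nabla h(f)^2 .
\]
We call an edge loose if its ends can be moved apart at little cost to the other edges.

\begin{definition}\label{def:loose}
Let $\alpha>0$. An edge $e$ is \emph{$\alpha$-loose} for $c$ if some $h\colon V\to\R$
satisfies $\nabla h(e)=1$ and $\alpha\,Q_c(h)\le c(e)$. We call $h$ a \emph{witness}.
\end{definition}

\begin{lemma}\label{lem:average}
For every weighting $c$, some edge is $\beta$-loose.
\end{lemma}

\begin{proof}
The functions $V\to\R$ that vanish at a fixed vertex form a space of dimension $v(G)-1$.
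Since $G$ is connected, $Q_c$ is positive definite on this space. Let
$h_1,\dots,h_{v(G)-1}$ be an orthonormal basis for $Q_c$, and let
$S(f):=\sum_i\nabla h_i(f)^2$. Then
\[
\sum_{f\in E}c(f)S(f)=\sum_iQ_c(h_i)=v(G)-1,
\]
so some edge $e$ has $c(e)S(e)\ge\beta$. The function
$h:=\frac1{S(e)}\sum_i\nabla h_i(e)\,h_i$ satisfies $\nabla h(e)=1$ and
$Q_c(h)=1/S(e)\le c(e)/\beta$.
\end{proof}

Given a weighting $c$ and a target $s$, the \emph{energy} of $\theta\colon V\to\R$ is
\[
N_{c,s}(\theta):=\sum_{f\in E}c(f)\,\|\nabla\theta(f)-s(f)\|^2 .
\]
This function is continuous and has period $1$ in each variable $\theta(v)$, so it attains a
minimum. We next show that at a minimum, every loose edge is close to its target.

\begin{lemma}\label{lem:minimizer}
If $\theta$ minimizes $N_{c,s}$ and $e$ is $\alpha$-loose for $c$, then
$\|\nabla\theta(e)-s(e)\|\le\frac{1-\alpha}2$.
\end{lemma}

\begin{proof}
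Write $N:=N_{c,s}$. For each edge $f$, choose $x(f)\in[-\frac12,\frac12]$ congruent to
$\nabla\theta(f)-s(f)$ modulo $1$. By negating $\theta$, $s$, and $x$ if needed, we assume
that $x(e)\ge0$. Let $h$ be a witness for $e$, and for $t\in\R$ let
\[
p(t):=\sum_{f\in E}c(f)\bigl(x(f)+t\,\nabla h(f)\bigr)^2 .
\]
Since $\|y\|\le|y|$ for all $y$, we have $p(t)\ge N(\theta+th)\ge N(\theta)=p(0)$ for all
$t$. So the quadratic $p$ has no linear term; that is, $p(t)=N(\theta)+t^2Q_c(h)$.

Now take $t=\alpha$, and on the edge $e$ use instead the bound $\|y\|\le|y-1|$. This
replaces the term $c(e)(x(e)+\alpha)^2$ of $p(\alpha)$ by $c(e)(x(e)+\alpha-1)^2$.
Therefore
\[
0\le N(\theta+\alpha h)-N(\theta)
\le\alpha^2Q_c(h)+c(e)\bigl(1-2x(e)-2\alpha\bigr)
\le c(e)\bigl(1-\alpha-2x(e)\bigr),
\]
which gives $x(e)\le\frac{1-\alpha}2$.
\end{proof}

\subsection{Reweighting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
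Fix $\rho\in(0,1)$ such that $\alpha:=\rho\beta>1-2\delta$. We define weightings
$c_0,c_1,\dots$, starting with $c_0\equiv1$. At step $i$, we use Lemma~\ref{lem:average} to
choose an edge that is $\beta$-loose for $c_i$, and we form $c_{i+1}$ from $c_i$ by
multiplying the weight of this edge by $\rho$.

\smallskip\noindent
\emph{Claim: If $e$ is chosen before step $j$, then $e$ is $\alpha$-loose for $c_j$.}

\smallskip
Let $i<j$ be the last such step, and let $h$ be a witness for $e$ at step $i$. Weights never
increase, and $c_j(e)=\rho\,c_i(e)$. Thus
$\alpha\,Q_{c_j}(h)\le\rho\beta\,Q_{c_i}(h)\le\rho\,c_i(e)=c_j(e)$, which proves the claim.

\smallskip
Let $F$ be the set of edges chosen infinitely often. Since $E$ is finite, $F$ is nonempty.
So by hypothesis $G-F$ has an $(s,\delta)$-coloring $\varphi$. Let $s'$ be the target that
equals $s$ on $F$ and $\nabla\varphi$ on $E\setminus F$, and let $\theta_j$ minimize
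$N_{c_j,s'}$. We show that $\theta_j$ is an $(s,\delta)$-coloring of $G$ for all large $j$.

First let $e\in F$. For large $j$, the claim and Lemma~\ref{lem:minimizer} give
\[
\|\nabla\theta_j(e)-s(e)\|\le\frac{1-\alpha}2<\delta .
\]

Now let $e\notin F$. Only the edges of $F$ contribute to the energy of $\varphi$, and their
weights tend to $0$. Hence
\[
c_j(e)\,\|\nabla\theta_j(e)-\nabla\varphi(e)\|^2
\le N_{c_j,s'}(\theta_j)\le N_{c_j,s'}(\varphi)\le\sum_{f\in F}c_j(f)\longrightarrow0 .
\]
But $c_j(e)$ is eventually a positive constant, so
$\|\nabla\theta_j(e)-\nabla\varphi(e)\|\to0$. Since $\|\nabla\varphi(e)-s(e)\|<\delta$, we
also have $\|\nabla\theta_j(e)-s(e)\|<\delta$ for large $j$. As there are finitely many
edges, one value of $j$ works for all of them.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABD26}
N. Alon, M. Buci\'c, and J. Davies, 2026. Cited through~\cite[Section~2]{Jaf26}, where
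their Lemma~7 is stated, and through~\cite{Nas26}.

\bibitem{BKKW04}
O.~V. Borodin, S.-J. Kim, A.~V. Kostochka, and D.~B. West.
Homomorphisms from sparse graphs with large girth.
\emph{J. Combin. Theory Ser. B} 90 (2004), 147--159.

\bibitem{CLM15}
M.~B. Cohen, Y.~T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford.
Uniform sampling for matrix approximation.
\emph{Proc. ITCS} (2015); arXiv:1408.5099.

\bibitem{CL20}
D.~W. Cranston and J. Li.
Circular flows in planar graphs.
\emph{SIAM J. Discrete Math.} 34 (2020), 497--519.

\bibitem{CLWW24}
D.~W. Cranston, J. Li, Z. Wang, and C. Wei.
Planar graphs with homomorphisms to the 9-cycle.
arXiv:2402.02689 (2024).

\bibitem{DP17}
Z. Dvo\v{r}\'ak and L. Postle.
Density of $5/2$-critical graphs.
\emph{Combinatorica} 37 (2017), 863--886.

\bibitem{F49}
R.~M. Foster.
The average impedance of an electrical network.
In \emph{Contributions to Applied Mechanics (Reissner Anniversary Volume)}, 1949, 333--340.

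\bibitem{J88}
F. Jaeger.
Nowhere-zero flow problems.
In \emph{Selected Topics in Graph Theory 3}, Academic Press, 1988, 71--95.

\bibitem{Jaf26}
A. Jafari.
The modular Nash-Williams theorem.
arXiv:2610.07034 (2026).

\bibitem{KZ00}
W. Klostermeyer and C.-Q. Zhang.
$(2+\epsilon)$-coloring of planar graphs with large odd-girth.
\emph{J. Graph Theory} 33 (2000), 109--119.

\bibitem{LTWZ13}
L.~M. Lov\'asz, C. Thomassen, Y. Wu, and C.-Q. Zhang.
Nowhere-zero $3$-flows and modulo $k$-orientations.
\emph{J. Combin. Theory Ser. B} 103 (2013), 587--598.

\bibitem{Nas26}
R. Naserasr.
Jaeger conjecture and Jaeger-Zhang conjecture.
arXiv:2611.08862 (2026).

\bibitem{NWZ21}
R. Naserasr, Z. Wang, and X. Zhu.
Circular chromatic number of signed graphs.
\emph{Electron. J. Combin.} 28(2) (2021), P2.44.

\bibitem{NZ96}
J. Ne\v{s}et\v{r}il and X. Zhu.
On bounded treewidth duality of graphs.
\emph{J. Graph Theory} 23 (1996), 151--162.

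\bibitem{PS22}
L. Postle and E. Smith-Roberge.
On the density of $C_7$-critical graphs.
\emph{Combinatorica} 42 (2022), 253--300.

\bibitem{Z01}
X. Zhu.
Circular chromatic number of planar graphs of large odd girth.
\emph{Electron. J. Combin.} 8 (2001), R25.

\end{thebibliography}

\end{document}
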